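\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\newenvironment{proofofclaim}{\par\noindent\underline{Proof of claim:}\space}{\hfill $\blacktriangle$\par\medskip}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\CT}{\mathsf{CT}}
\newcommand{\LC}{\mathsf{LC}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Every measurable dynamics occurs on every Peano continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a nondegenerate Peano continuum and $\mu$ a nonatomic probability measure on $X$ with full support. We prove that a nonsingular transformation of $(X,\mu)$ is conjugate to a continuous exact Devaney chaotic map if and only if none of its iterates is the identity. The transformation need not be invertible, ergodic or measure-preserving. The conjugacy preserves $\mu$ and is the identity outside a set of arbitrarily small measure. If $X$ is one-dimensional or an absolute neighborhood retract, we also prove that the exact Devaney chaotic models of any single aperiodic transformation are dense among all chain transitive maps.
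\end{abstract}

\section{Introduction}

This paper is concerned with the question of which dynamics a given compact metric space can carry. It has a topological version, which asks for a chaotic map on the space. It also has a measure-theoretic version, the realization problem going back to von Neumann, in which both the measure on the space and the isomorphism class of the map are prescribed. We recall what is known about each.

Agronsky and Ceder \cite{AC} found exact maps on finite-dimensional Peano continua. Karasov\'a and Vejnar \cite{KV} removed the restriction on dimension and obtained dense periodic points as well. They also showed that such maps are dense among the chain transitive maps of one-dimensional Peano continua and of absolute neighborhood retracts. Karasov\'a, Kowalewski and Oprocha then constructed mixing maps that are not exact on all nondegenerate Peano continua \cite{KKO1}, and proved that exactness is typical for chain transitive maps of a class of spaces containing the manifolds \cite{KKO2}. These constructions do not control the behavior of the map with respect to a measure given in advance.

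The realization problem is best understood on manifolds. Lind and Thouvenot \cite{LT} represented ergodic automorphisms of finite entropy by area-preserving homeomorphisms of the torus. After the work of Quas and Soo \cite{QS} and Burguet \cite{Bur} on systems with specification, Chandgotia and Meyerovitch \cite{CM} obtained volume-preserving homeomorphic models of all aperiodic automorphisms on tori of dimension at least two, and fully supported models on all compact connected manifolds of such dimension. For minimal models see \cite{BCL}. In the smooth category the problem has a negative answer \cite{OAI}.

These positive results concern invertible transformations preserving a probability. To reach a prescribed measure, they first find a model with some fully supported measure and then apply the homeomorphic measures theorem of Oxtoby and Ulam \cite{OU}. That step is unavailable on a general Peano continuum, which may have no homeomorphism except the identity.

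On the interval, Bobok and Troubetzkoy \cite{BT} proved that a typical continuous map preserving Lebesgue measure is exact and weakly mixing. It is also invertible almost everywhere and has zero metric entropy \cite{BCOT}. For general Peano continua we recall the theorem of Schoenfeld \cite{Sch}: every fully supported probability measure is the image of Lebesgue measure under a space-filling curve.

We solve the topological and the measure-theoretic problem at the same time, on all Peano continua and for all nonsingular transformations. Call a Borel probability measure \emph{good} if it has no atoms and is positive on nonempty open sets. Say that a transformation has \emph{infinite order} if none of its positive iterates equals the identity almost everywhere.

\begin{thmx}[with details in Theorem \ref{realization}]\label{A}
Let $\mu$ be a good measure on a Peano continuum $X$, let $T$ be a nonsingular transformation of $(X,\mu)$ of infinite order, and let $\eta>0$. Then there are an exact Devaney chaotic map $f:X\to X$ and a measure-preserving automorphism $\Phi$ of $(X,\mu)$ such that
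\[
f=\Phi\circ T\circ\Phi^{-1}\quad\text{almost everywhere},\qquad \mu\{x:\Phi(x)\ne x\}<\eta .
\]
\end{thmx}

The assumption on $T$ is necessary. If $T$ preserves $\mu$, then so does $f$. Since all standard nonatomic probability spaces are isomorphic, $T$ may equally well be given on any of them.

Thus every nondegenerate Peano continuum, with any good measure, carries exact Devaney chaotic maps that preserve the measure and are isomorphic to any chosen one-sided Bernoulli shift, two-sided Bernoulli shift or irrational rotation. The same space and measure carry exact Devaney chaotic maps with a prescribed infinite invariant measure class, of any Krieger type, or totally dissipative. In particular, the existence theorem of \cite{KV} is recovered by forgetting the measure.

Theorem \ref{A} may also be read as a version of Lusin's theorem. The approximation theorems for measure-preserving homeomorphisms in \cite{AP} change a transformation on a small set and in general lose its isomorphism class. Here a change of coordinates on a small set makes the transformation continuous.

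Our second result shows that the models are spread throughout the space $\CT(X)$ of chain transitive maps. It strengthens the density theorem of \cite{KV} for the two classes of spaces named there.

\begin{thmx}[Theorem \ref{density} and Proposition \ref{LCdense}]\label{B}
Let $X$ be a Peano continuum which is one-dimensional or an absolute neighborhood retract. Let $\mu$ be a good measure on $X$ and $T$ an aperiodic nonsingular transformation of $(X,\mu)$. Then the exact Devaney chaotic maps that are isomorphic to $T$ with respect to the measure class of $\mu$ are dense in $\CT(X)$.
\end{thmx}

For example, every chain transitive map of a compact connected Riemannian manifold of positive dimension is a uniform limit of exact Devaney chaotic maps which preserve a probability equivalent to the volume and are isomorphic to one and the same aperiodic system, chosen at will.

Two ingredients of the proof are borrowed. From \cite{KV} we take the idea of perturbing a map only where it is locally constant, and of obtaining exactness and periodic points from covering relations and finite orbits that survive all later perturbations. Writing words along Rokhlin towers is the classical technique behind generator theorems; see \cite{CM} for a recent account.

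The additional point is that the map and the conjugacy are constructed together. Using a tower of tiny measure, we make the transformation perform \emph{every} transition that the current map allows at the current scale. The set of transitions is then connected. On a connected set, a small error in mass can be corrected by moving mass over small distances, and this replaces the theorem of Oxtoby and Ulam. Noninvertible transformations require one more invariant, condition (A2) in Section 3.

We do not know whether the result extends to two commuting transformations.

\begin{question}
Let $\mu$ be a good measure on a Peano continuum $X$. Is every free measure-preserving action of $\mathbb Z^2$ isomorphic to one generated by two commuting continuous $\mu$-preserving maps of $X$?
\end{question}

\section{Preliminaries}

\subsection{Peano continua}
Throughout, $X$ is a nondegenerate Peano continuum, that is, a locally connected compact connected metrizable space with more than one point. We fix a good measure $\mu$ on $X$ and a compatible convex metric $d$ \cite[Theorem 8]{Bing}. Any two points are therefore joined by a geodesic, and all balls are connected. Open balls are denoted by $B(x,r)$.

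For each $\delta>0$, the space $X$ is a finite union of Peano continua of diameter less than $\delta$ (see \cite[Proposition 3]{KV}). The union of those that meet $B(x,r)$ is a Peano continuum, hence a continuous image of $[0,1]$. Consequently:
\begin{equation}\label{filling}
\text{some path starting at $x$ covers $B(x,r)$ and stays in $B(x,r+\delta)$.}
\end{equation}

By a \emph{partition into cells} we mean a finite Borel partition $(V_k)_{k\in K}$ of $X$ into sets with nonempty interiors, with a point $x_k\in V_k$ selected in each. Such partitions exist with arbitrarily small cells: send each point to the nearest point of a finite net, breaking ties by a fixed order.

\subsection{Dynamical systems}
We write $\C(X)$ for the space of continuous self-maps of $X$ with the supremum metric, also denoted by $d$. A map $f\in\C(X)$ is \emph{exact} if each nonempty open set is mapped onto $X$ by some iterate. It is \emph{exact Devaney chaotic} if, in addition, its periodic points are dense.

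An \emph{$\varepsilon$-chain} of $f$ is a sequence $y_0,\dots,y_n$ with $n\ge1$ and $d(f(y_i),y_{i+1})<\varepsilon$ for $i<n$. The set $\CT(X)$ consists of the maps for which any two points are joined by an $\varepsilon$-chain for every $\varepsilon>0$. As $X$ is connected, for such a map and a given $\varepsilon$ one can take chains of any sufficiently large length, uniformly in the two points \cite[Corollary 14]{RW}.

A Borel map $T:X\to X$ is \emph{nonsingular} if $\mu(T^{-1}A)=0$ exactly when $\mu(A)=0$. It is \emph{aperiodic} if almost every orbit is infinite. An \emph{automorphism} is a measure-preserving map that is invertible modulo null sets. Two nonsingular maps are \emph{isomorphic} if they are conjugate by a map which is invertible modulo null sets and preserves the measure class. Relations between measurable maps are meant almost everywhere. By nonsingularity, a statement true at almost every point is true along almost every orbit.

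Two Borel subsets of $X$ of equal measure are isomorphic as measure spaces. We use this as follows.

\begin{lemma}\label{rearrange}
If Borel maps $\zeta,\zeta'$ from $X$ to a finite set have the same distribution, then there is an automorphism $\varphi$ such that $\zeta'\circ\varphi=\zeta$ and $\varphi=\id$ on $\{\zeta=\zeta'\}$.
\end{lemma}

\begin{proof}
For each value $s$, the sets $\{\zeta=s,\ \zeta'\ne s\}$ and $\{\zeta'=s,\ \zeta\ne s\}$ have equal measure. Map the first isomorphically onto the second.
\end{proof}

Distances between probability vectors are measured in the $\ell^1$-norm.

\begin{lemma}\label{transport}
Let $S$ be the vertex set of a finite connected graph, $p$ a probability vector on $S$ with positive entries, and $\eta>0$. There is $\theta>0$ with the following property. Suppose that a probability vector $q$ and the distribution of a Borel map $\zeta:X\to S$ are both within $\theta$ of $p$. Then there is a Borel map $\zeta':X\to S$ with distribution $q$ such that $\mu\{\zeta'\ne\zeta\}<\eta$ and $\zeta'(x)$ is equal or adjacent to $\zeta(x)$ for every $x$.
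\end{lemma}

\begin{proof}
Fix a spanning tree. Each of its edges divides $S$ into two parts. On one of them, the distribution of $\zeta$ exceeds $q$ by an amount in $[0,2\theta]$. Send this amount across the edge, out of that part. Together these transfers turn the distribution of $\zeta$ into $q$.

The total amount sent is at most $2\theta|S|$. For small $\theta$, this is less than $\eta$ and less than the measure of each level set of $\zeta$. Since $\mu$ is nonatomic, the transfers can be carried out by changing $\zeta$ on pairwise disjoint sets.
\end{proof}

Call a Borel set $B$ \emph{$N$-sparse} if $B\cap T^{-j}B=\emptyset$ for $1\le j\le N$. Then $B,T^{-1}B,\dots,T^{-N}B$ are pairwise disjoint. Part (2) of the next lemma is a marker lemma of a kind familiar in descriptive set theory (compare \cite{Mil,MT}). We include a proof of the form we need.

\begin{lemma}\label{towers}
Let $T$ be nonsingular and $N\in\N$.
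\begin{enumerate}[label=\textup{(\arabic*)},noitemsep]
\item If $T$ has infinite order, then there is an $N$-sparse set of positive measure.
\item If $T$ is aperiodic, then there is a Borel set $B$ such that the function $\tau(x)=\min\{n\ge0:T^nx\in B\}$ satisfies $\tau<2N$ almost everywhere and $\tau(Tx)\ge N-1$ for almost every $x\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(O_i)_{i\in\N}$ be a base of $X$. The sets $A_i=O_i\setminus\bigcup_{j=1}^NT^{-j}O_i$ are $N$-sparse. They cover all points $x$ such that $T^jx\ne x$ for $1\le j\le N$, and hence all points with $T^{N!}x\ne x$. This proves (1).

For (2), we first find an $N$-sparse set $B_0$ which almost every orbit visits infinitely often. Let $i(x)$ be the least $i$ with $x\in A_i$, and put $\ell(x)=\liminf_n i(T^nx)$. The function $\ell$ is invariant. On the set $\{\ell<\infty\}$ take $B_0=\{i=\ell\}$.

On the invariant set $Y=\{\ell=\infty\}$, the function $h(x)=\min_{n\ge0}i(T^nx)$ is nondecreasing along orbits and tends to infinity. We choose integers $t_1<t_2<\cdots$. Given $t_j$, let $n_j(x)$ be the least $n\geq 0$ with $h(T^nx)\ge t_j$, and take $t_{j+1}$ so large that
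\[
\mu\{x\in Y: h(T^{n_j(x)+N}x)\ge t_{j+1}\}<2^{-j}.
\]
Let $\lambda(x)$ be the number of $j$ with $t_j\le h(x)$, and define
\[
B_0\cap Y=\{x\in Y:\lambda(x)<\lambda(Tx)=\lambda(T^{N+1}x)\}.
\]
This set is $N$-sparse because $\lambda$ is nondecreasing along orbits. By the Borel--Cantelli lemma, for almost every $x\in Y$ it contains $T^{n_j(x)-1}x$ for all large $j$.

Finally, let $B$ consist of the points whose first hitting time of $B_0$ is a positive multiple of $N$. Consecutive visits to $B_0$ are more than $N$ apart. Hence consecutive visits to $B$ are between $N$ and $2N$ apart, and the first visit occurs before time $2N$.
\end{proof}

\subsection{The class $\LC_\mu$}
Let $\LC_\mu(X)$ be the set of all $f\in\C(X)$ that are locally constant outside a closed null set. This is the measure-theoretic counterpart of the class $\LC(X)$ of \cite{KV}. Closed null sets are nowhere dense, since $\mu$ has full support.

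The interval $(0,1)$ contains uncountably many pairwise disjoint Cantor sets. So for every finite measure on $[0,1]$ there are a null Cantor set $D\subseteq(0,1)$ and a continuous nondecreasing surjection $c:[0,1]\to[0,1]$ that is locally constant outside $D$. Then $c(D)=[0,1]$. We call $c$ a \emph{staircase} on $D$.

\begin{lemma}\label{modify}
Let $f\in\C(X)$ be locally constant outside a closed null set $Z$. Let $C_1,\dots,C_m$ be pairwise disjoint nonempty compact proper subsets of $X$ that miss $Z$. For each $i$, let $U_i$ be an open neighborhood of $C_i$, and let $\gamma_i:[0,1]\to X$ be a path with $f(C_i)=\{\gamma_i(0)\}$. Then there is $f'\in\C(X)$, locally constant outside a closed null set $Z'\supseteq Z$, such that:
\begin{enumerate}[label=\textup{(\arabic*)},noitemsep]
\item $f'=f$ on $Z$, and $f'=\gamma_i(1)$ on $C_i$;
\item $\gamma_i([0,1])\subseteq f'(U_i\cap Z')$;
\item if $f'(x)\ne f(x)$, then $f(x)=\gamma_i(0)$ and $f'(x)\in\gamma_i([0,1])$ for some $i$.
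\end{enumerate}
\end{lemma}

\begin{proof}
Shrink the sets $U_i$ so that $U_i\ne X$, the map $f$ is constant on $U_i$, and the closures $\cl{U_i}$ are pairwise disjoint and miss $Z$. Let $u_i:X\to[0,1]$ be continuous, equal to $1$ on $C_i$ and to $0$ outside $U_i$. It is surjective because $X$ is connected.

Choose a staircase $c_i$ on a Cantor set $D_i\subseteq(0,1)$ with $\mu(u_i^{-1}D_i)=0$. Put $f'=\gamma_i\circ c_i\circ u_i$ on $U_i$ and $f'=f$ elsewhere. Let $Z'=Z\cup\bigcup_iu_i^{-1}D_i$. Since $c_i$ vanishes near $0$, the map $f'$ coincides with $f$ near the boundary of $U_i$. So $f'$ is continuous and locally constant outside $Z'$. Property (2) follows from $c_i(D_i)=[0,1]$, and (1) and (3) are immediate.
\end{proof}

\begin{proposition}\label{LCdense}
If $X$ is one-dimensional or an absolute neighborhood retract, then $\LC_\mu(X)$ is dense in $\C(X)$.
\end{proposition}

\begin{proof}
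If $e\in\LC_\mu(X)$ and $g\in\C(X)$, then $g\circ e\in\LC_\mu(X)$. So it suffices to approximate the identity.

There is a map $p$, arbitrarily close to $\id_X$, from $X$ into an absolute neighborhood retract $A\subseteq X$. In the second case take $p=\id_X$. In the first, take a retraction onto a finite graph, which exists arbitrarily close to the identity \cite[Theorem 4.3]{KOU}. Embed $A$ in $[0,1]^\N$, and let $r$ retract a neighborhood of $A$ onto $A$. Write $p_i$ for the coordinates of $p$.

By placing staircases on many short intervals, we find continuous maps $c_i:[0,1]\to[0,1]$, as close to the identity as we wish, that are locally constant outside closed sets $D_i$ with $\mu(p_i^{-1}D_i)=0$. For large $n$ and sufficiently good $c_1,\dots,c_n$, the map
\[
e(x)=r\bigl(c_1(p_1(x)),\dots,c_n(p_n(x)),0,0,\dots\bigr)
\]
is defined and close to $p$. It is locally constant outside $\bigcup_{i\le n}p_i^{-1}D_i$.
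\end{proof}

\section{Realization on Peano continua}

Let $T$ be nonsingular. We say that $f\in\LC_\mu(X)$ is an \emph{$\varepsilon$-approximation} of $T$ if the following two conditions hold.
\begin{enumerate}[label=(A\arabic*)]
\item Any two points of $X$ are joined by an $\varepsilon$-chain of $f$.
\item There are Borel maps $\psi_i:X\to X$, $i\ge0$, such that $\psi_0$ is constant, $\psi_i=\id$ for all large $i$, and
\[
d\bigl(f(\psi_{i+1}(x)),\psi_i(Tx)\bigr)<\varepsilon\quad\text{for all $i$ and almost all $x$.}
\]
\end{enumerate}
For large $i$, condition (A2) says that $d(f(x),Tx)<\varepsilon$ almost everywhere. The maps with smaller indices serve to steer an orbit to a prescribed point using only its future. This matters because a point may have many $T$-preimages.

We need a symbolic form of (A2). Let $\Gamma$ be a finite directed graph with vertex set $K$, and write $k\to l$ for its edges. The graph is \emph{primitive} if, for every sufficiently large $n$, any two vertices are joined by a walk of length $n$. A \emph{$\Gamma$-sequence} for $T$ is a sequence of Borel maps $\xi_i:X\to K$, $i\ge0$, such that:
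\begin{itemize}[noitemsep]
\item $\xi_0$ is constant;
\item for all large $i$, the map $\xi_i$ equals a fixed map $\xi$, called the \emph{limit};
\item $\xi_{i+1}(x)\to\xi_i(Tx)$ for all $i$ and almost all $x$.
\end{itemize}

\begin{lemma}\label{alledges}
Let $T$ have infinite order, let $\Gamma$ be primitive, and let $(\xi_i)$ be a $\Gamma$-sequence with limit $\xi$. For every $\theta>0$ there is a $\Gamma$-sequence $(\tilde\xi_i)$ whose limit $\tilde\xi$ satisfies $\mu\{\tilde\xi\ne\xi\}<\theta$ and
\[
\mu\{x:\tilde\xi(x)=k,\ \tilde\xi(Tx)=l\}>0\quad\text{for every edge $k\to l$.}
\]
\end{lemma}

\begin{proof}
Let $k_0$ be the value of $\xi_0$, and let $L\ge1$ be such that $\xi_i=\xi$ for $i\ge L$. By primitivity, there is $M$ such that every vertex is reached from $k_0$ by a walk of length $M$ that uses all edges. Put $N=M+L$.

By Lemma \ref{towers}(1), there is an $N$-sparse set $B$ of positive measure. After shrinking $B$, we may assume that $\xi$ has a constant value on $B$. By nonsingularity, we may also assume that $\bigcup_{j\le N}T^{-j}B$ has measure less than $\theta$. Each $T^{-j}B$ has positive measure.

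Take a walk $k_0=w_M\to\dots\to w_1\to w_0$ that uses all edges and ends at the value of $\xi$ on $B$. Define
\[
\tilde\xi(x)=\begin{cases}
w_j&\text{if }x\in T^{-j}B,\ 0\le j\le M,\\
\xi_{j-M}(x)&\text{if }x\in T^{-j}B,\ M\le j\le N,\\
\xi(x)&\text{otherwise.}
\end{cases}
\]
Then $\tilde\xi=\xi$ on $B$ and on $T^{-N}B$. For $1\le j\le N$ we have $\tilde\xi(x)\to\tilde\xi(Tx)$ on $T^{-j}B$, and every edge occurs on one of these sets.

For $i\le L$ put $\tilde\xi_i=\xi_i$. For $i\ge L$, let $\tilde\xi_i$ equal $\tilde\xi$ on the sets $T^{-j}B$ with $j\le\min(i-L,N)$, and equal $\xi$ elsewhere. The two definitions agree for $i=L$, and $\tilde\xi_i=\tilde\xi$ for $i\ge L+N$.

It remains to check that $\tilde\xi_{i+1}(x)\to\tilde\xi_i(Tx)$ for $i\ge L$. If $x\in T^{-j}B$ with $1\le j\le\min(i+1-L,N)$, this is the edge $\tilde\xi(x)\to\tilde\xi(Tx)$. Otherwise $\tilde\xi_{i+1}(x)=\xi(x)$. In that case we also have $\tilde\xi_i(Tx)=\xi(Tx)$, since a difference would force $Tx\in T^{-j}B$ with $j\le\min(i-L,N-1)$. So we get the edge $\xi(x)\to\xi(Tx)$.
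\end{proof}

The following lemma is the inductive step of the construction.

\begin{lemma}\label{step}
Let $T$ have infinite order. Let $f$ be an $\varepsilon$-approximation of $T$, locally constant outside a closed null set $Z$, and let $\eta>0$. Then there are an automorphism $\varphi$ and an $\eta$-approximation $f'$ of $\varphi T\varphi^{-1}$, locally constant outside a closed null set $Z'\supseteq Z$, such that:
\begin{enumerate}[label=\textup{(\arabic*)},noitemsep]
\item $\mu\{\varphi\ne\id\}<\eta$;
\item $f'=f$ on $Z$, and $d(f,f')\le2\varepsilon$;
\item every map $h:X\to X$ that agrees with $f'$ on $Z'$ has a periodic point in each open ball of radius $\eta$, and sends each such ball onto $X$ by some iterate.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\delta>0$ with $5\delta\le\varepsilon$ and $36\delta<\eta$, and put $r=\varepsilon+2\delta$. Choose $0<\delta_1\le\delta$ such that $d(x,y)<2\delta_1$ implies $d(f(x),f(y))<\delta$. Let $(V_k)_{k\in K}$ be a partition into cells of diameter less than $\delta_1$, with selected points $x_k$. Let $\xi(x)$ be the index of the cell containing $x$.

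Define a directed graph $\Gamma$ on $K$ by
\[
k\to l\quad\Longleftrightarrow\quad d(f(x_k),x_l)<r,
\]
and let $E\subseteq K^2$ be its set of edges. If $d(f(x),y)<\varepsilon$, then $\xi(x)\to\xi(y)$. So $\Gamma$ is strongly connected by (A1), and $\xi_i=\xi\circ\psi_i$ is a $\Gamma$-sequence with limit $\xi$ by (A2).

Let $k_0$ be the value of $\xi_0$. For almost every $x\in V_{k_0}$ and all large $i$, the walk
\[
\xi_i(x)\to\xi_{i-1}(Tx)\to\dots\to\xi_0(T^ix)
\]
is a closed walk of length $i$ at $k_0$. Hence $\Gamma$ is primitive.

Give $X^2$ the maximum metric $\rho$. For $e=(k,l)\in E$ write $\hat e=(x_k,x_l)$. Call $e,e'\in E$ \emph{adjacent} if $\rho(\hat e,\hat e')<12\delta$. Put
\[
G=\{(x,y)\in X^2:d(f(x),y)\le r+3\delta\}.
\]

\begin{claim*}
Every point of $G$ is at distance less than $6\delta$ from some $\hat e$, and adjacency makes $E$ a connected graph.
\end{claim*}

\begin{proofofclaim}
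Let $(x,y)\in G$ and $x\in V_k$. Then $d(f(x_k),y)<r+4\delta$. On a geodesic from $y$ to $f(x_k)$ there is a point $y'$ with $d(y,y')<5\delta$ and $d(f(x_k),y')\le r-\delta$. If $y'\in V_l$, then $k\to l$ and $\rho((x,y),(x_k,x_l))<6\delta$.

The set $G$ is connected: it contains the graph of $f$, and its vertical sections are closed balls meeting that graph. The open balls of radius $6\delta$ around the points $\hat e\in G$ cover $G$. The second assertion follows.
\end{proofofclaim}

We next arrange that all edges are used, without disturbing the measures of the cells.

\begin{claim*}
There are a $\Gamma$-sequence $(\tilde\xi_i)$ with limit $\tilde\xi$ and a Borel map $\sigma_1:X\to E$ with the following properties, where $\sigma=(\tilde\xi,\tilde\xi\circ T)$.
\begin{itemize}[noitemsep]
\item The maps $\sigma$ and $\sigma_1$ have the same distribution $p$, and $p$ is positive on every edge.
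\item $\mu\{\sigma_1\ne\sigma\}<\eta/3$.
\item For almost every $x$, if $\sigma_1(x)=(k,l)$, then $d(x,x_k)<2\delta_1$.
\end{itemize}
\end{claim*}

\begin{proofofclaim}
Join two indices in $K$ if the closures of their cells meet. This graph is connected because $X$ is. Apply Lemma \ref{transport} to it, with the vector $(\mu(V_k))_{k\in K}$ and with $\eta/6$, to obtain $\theta_1$. Lemma \ref{alledges} gives $(\tilde\xi_i)$ such that $\sigma$ takes every value in $E$ with positive probability and
\[
\mu\{\tilde\xi\ne\xi\}<\min(\theta_1/2,\eta/6).
\]

By the choice of $\theta_1$, there is $\kappa:X\to K$ with the same distribution as $\tilde\xi$ such that $\mu\{\kappa\ne\xi\}<\eta/6$ and $d(x,x_{\kappa(x)})<2\delta_1$ for all $x$. Lemma \ref{rearrange} gives an automorphism $\varphi_1$ with $\kappa\circ\varphi_1=\tilde\xi$ and $\mu\{\varphi_1\ne\id\}<\eta/3$. Take $\sigma_1=\sigma\circ\varphi_1^{-1}$, whose first coordinate is $\kappa$.
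\end{proofofclaim}

We can now define $f'$. Let $\theta_2$ be given by Lemma \ref{transport} for the adjacency graph on $E$, the vector $p$ and the number $\eta/3$. Choose a closed walk $l_0\to l_1\to\dots\to l_m=l_0$ through all vertices of $\Gamma$. Choose pairwise distinct points
\[
a_k\in\inte V_k\setminus Z\quad(k\in K),\qquad b_j\in\inte V_{l_j}\setminus Z\quad(0\le j<m),
\]
and put $b_m=b_0$.

By regularity of $\mu$, there are compact sets $C_e\subseteq\{\sigma_1=e\}\setminus Z$, $e\in E$, that miss all these points and satisfy
\begin{equation}\label{leftover}
\mu\Bigl(X\setminus\bigcup_{e\in E}C_e\Bigr)<\min(\theta_2/2,\eta/3).
\end{equation}
We may assume that $d(x,x_k)<2\delta_1$, and hence $d(f(x),x_l)<r+\delta$, for all $x\in C_{(k,l)}$. Since $f$ is locally constant outside $Z$, each $C_e$ splits into finitely many disjoint compact pieces on which $f$ is constant.

Apply Lemma \ref{modify} to the following sets and paths.
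\begin{itemize}[noitemsep]
\item To each piece of $C_{(k,l)}$ assign a geodesic from the value of $f$ on that piece to $x_l$.
\item To $\{b_j\}$ assign a geodesic from $f(b_j)$ to $b_{j+1}$. Its length is less than $r+2\delta$.
\item To $\{a_k\}$, with the neighborhood $\inte V_k$, assign a path from $f(a_k)$ that covers $B(f(a_k),r+2\delta)$ and stays in $B(f(a_k),r+3\delta)$. Such a path exists by \eqref{filling}.
\end{itemize}
We obtain $f'$ and $Z'$, and we add the points $b_j$ to $Z'$. Every path used stays within $r+3\delta$ of its initial point. So the graph of $f'$ lies in $G$, and $d(f,f')\le r+3\delta\le2\varepsilon$. This proves (2).

If $k\to l$, then $V_l\subseteq B(f(a_k),r+2\delta)$. Therefore
\begin{equation}\label{covering}
f'(V_k\cap Z')\supseteq V_l\quad\text{whenever }k\to l.
\end{equation}
Let $h$ agree with $f'$ on $Z'$. By \eqref{covering} and primitivity, $h^n(V_k)=X$ for all $k$ and all large $n$. The points $b_j$ form a periodic orbit of $h$ that meets every cell. Each ball of radius $\eta$ contains a cell, so (3) holds.

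We turn to $\varphi$. By the first claim, there is a Borel map $\zeta:X\to E$ such that
\[
\rho\bigl((x,f'(x)),\widehat{\zeta(x)}\bigr)<6\delta\quad\text{for all }x.
\]
We may take $\zeta=e$ on $C_e$, since $f'=x_l$ on $C_{(k,l)}$. By \eqref{leftover}, the distribution of $\zeta$ is within $\theta_2$ of $p$. Lemma \ref{transport} gives $\zeta':X\to E$ with distribution exactly $p$ such that $\mu\{\zeta'\ne\zeta\}<\eta/3$ and
\[
\rho\bigl((x,f'(x)),\widehat{\zeta'(x)}\bigr)<18\delta\quad\text{for all }x.
\]
Comparing $\zeta'$, $\zeta$, $\sigma_1$ and $\sigma$ in turn, we get $\mu\{\zeta'\ne\sigma\}<\eta$. By Lemma \ref{rearrange}, there is an automorphism $\varphi$ that satisfies (1) and $\zeta'\circ\varphi=\sigma$. Thus, almost everywhere,
\begin{equation}\label{matched}
d\bigl(\varphi(x),x_{\tilde\xi(x)}\bigr)<18\delta,\qquad d\bigl(f'(\varphi(x)),x_{\tilde\xi(Tx)}\bigr)<18\delta.
\end{equation}

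\begin{claim*}
The map $f'$ is an $\eta$-approximation of $\varphi T\varphi^{-1}$.
\end{claim*}

\begin{proofofclaim}
By \eqref{covering}, for each edge $e=(k,l)$ there is $z_e\in V_k$ with $f'(z_e)=x_l$. Given $x,y\in X$, let $e_1,\dots,e_n$ be the edges of a walk from $\xi(f'(x))$ to $\xi(y)$. Then $x,z_{e_1},\dots,z_{e_n},y$ is a $\delta$-chain of $f'$. This gives (A1).

Let $L$ be such that $\tilde\xi_i=\tilde\xi$ for $i\ge L$. Let $\chi_0$ be the constant map with value $x_{\tilde\xi_0}$, and define
\[
\chi_i(x)=\begin{cases}
z_{(\tilde\xi_i(x),\,\tilde\xi_{i-1}(Tx))}&\text{if }1\le i\le L,\\
\varphi(x)&\text{if }i>L.
\end{cases}
\]
For every $i\geq 0$ and almost every $x$, both $f'(\chi_{i+1}(x))$ and $\chi_i(Tx)$ lie within $18\delta$ of $x_{\tilde\xi_i(Tx)}$. This follows from the choice of the points $z_e$ and from \eqref{matched}. As $36\delta<\eta$, the maps $\chi_i\circ\varphi^{-1}$ witness (A2) for $f'$ and $\varphi T\varphi^{-1}$.
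\end{proofofclaim}

This completes the proof of the lemma.
\end{proof}

\begin{proposition}\label{limit}
Let $T$ have infinite order, let $f_0$ be an $\varepsilon_0$-approximation of $T$, and let $\eta>0$. Then there are an exact Devaney chaotic map $f$ and an automorphism $\Phi$ such that $f=\Phi T\Phi^{-1}$ almost everywhere, $\mu\{\Phi\ne\id\}<\eta$ and $d(f,f_0)\le4\varepsilon_0$.
\end{proposition}

\begin{proof}
Choose positive numbers $\varepsilon_n$, $n\geq 1$, with $\sum_{n\ge1}\varepsilon_n<\min(\eta,\varepsilon_0)$. Apply Lemma \ref{step} repeatedly, with $\varepsilon_n$ in the role of $\eta$ at the $n$-th step. We obtain maps $f_n$, increasing closed null sets $Z_n$, and automorphisms $\varphi_n$. With $\Phi_n=\varphi_n\circ\dots\circ\varphi_1$, the map $f_n$ is an $\varepsilon_n$-approximation of $\Phi_nT\Phi_n^{-1}$.

Since $d(f_n,f_{n+1})\le2\varepsilon_n$, the maps $f_n$ converge uniformly to some $f\in\C(X)$ with $d(f,f_0)\le4\varepsilon_0$. This map agrees with $f_n$ on $Z_n$ for every $n$. By Lemma \ref{step}(3), it is exact and its periodic points are dense.

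Each of the sets $\{\Phi_{n+1}\ne\Phi_n\}$ and $\{\Phi_{n+1}^{-1}\ne\Phi_n^{-1}\}$ has measure less than $\varepsilon_{n+1}$. By the Borel--Cantelli lemma, the sequences $\Phi_n(x)$ and $\Phi_n^{-1}(x)$ are eventually constant for almost every $x$. Their limits are mutually inverse automorphisms $\Phi$ and $\Phi^{-1}$, and $\mu\{\Phi\ne\id\}<\eta$.

By (A2),
\[
d\bigl(f_n(\Phi_n(x)),\Phi_n(Tx)\bigr)<\varepsilon_n\quad\text{almost everywhere.}
\]
As $T$ is nonsingular, $\Phi_n(Tx)$ converges to $\Phi(Tx)$ for almost every $x$. Passing to the limit gives $f\circ\Phi=\Phi\circ T$.
\end{proof}

\begin{theorem}\label{realization}
For a nonsingular transformation $T$ of $(X,\mu)$, the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)},noitemsep]
\item $T$ has infinite order.
\item For every $\eta>0$ there is an automorphism $\Phi$ with $\mu\{\Phi\ne\id\}<\eta$ such that $\Phi T\Phi^{-1}$ agrees almost everywhere with an exact Devaney chaotic map.
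\item $T$ is isomorphic to a continuous exact map of $(X,\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\varepsilon_0>\diam X$, then any constant map is an $\varepsilon_0$-approximation of $T$: take $\psi_0$ constant and $\psi_i=\id$ for $i\ge1$. So (1) implies (2) by Proposition \ref{limit}. Clearly (2) implies (3).

If $T^n=\id$ almost everywhere, then any continuous $f$ isomorphic to $T$ satisfies $f^n=\id$ on a dense set, hence everywhere. A homeomorphism of a nondegenerate space is not exact. So (3) implies (1).
\end{proof}

\section{Models are dense among chain transitive maps}

By Proposition \ref{limit}, it remains to find a first approximation near a given chain transitive map. We begin with its symbolic part.

\begin{lemma}\label{coding}
If $T$ is aperiodic and $\Gamma$ is primitive, then there is a $\Gamma$-sequence for $T$.
\end{lemma}

\begin{proof}
Fix a vertex $w_0$ and an infinite backward walk $\dots\to w_2\to w_1\to w_0$. Choose $M\ge1$ such that for every vertex $s$ there is a walk
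\[
w_0=v^s_0\to v^s_1\to\dots\to v^s_{M+1}=s.
\]
Let $B$ and $\tau$ be given by Lemma \ref{towers}(2) for $N=M+1$. Writing $t=\tau(x)$, define recursively
\[
\xi_i(x)=\begin{cases}
w_i&\text{if }t\ge i,\\
w_{t-M}&\text{if }M\le t<i,\\
v^s_{M-t},\text{ where }s=\xi_{i-t-1}(T^{t+1}x),&\text{if }t<\min(i,M).
\end{cases}
\]
Then $\xi_0$ is constant.

We have $\tau(Tx)=t-1$ whenever $t\ge1$. Hence the pair $(\xi_{i+1}(x),\xi_i(Tx))$ is:
\begin{itemize}[noitemsep]
\item $(w_{i+1},w_i)$ if $t>i$;
\item $(w_{t-M},w_{t-M-1})$ if $M<t\le i$;
\item $(v^s_{M-t},v^s_{M-t+1})$ with $s=\xi_{i-t}(T^{t+1}x)$ if $t\le\min(i,M)$.
\end{itemize}
In each case it is an edge.

Finally, $\tau<2N$, and $\tau(T^{t+1}x)\ge M$ because $T^tx\in B$. So for $i\ge2N+M$ the first case of the definition does not occur, and the vertex $s$ in the third case is given by the second. Thus $\xi_i$ does not depend on $i$ in this range.
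\end{proof}

\begin{theorem}\label{density}
Let $T$ be an aperiodic nonsingular transformation of $(X,\mu)$. Every $g\in\CT(X)\cap\cl{\LC_\mu(X)}$ is a uniform limit of exact Devaney chaotic maps isomorphic to $T$. If $T$ preserves $\mu$, each of these maps preserves a probability measure equivalent to $\mu$, and with that measure it is isomorphic to $T$ as a measure-preserving system.
\end{theorem}

\begin{proof}
Let $\varepsilon>0$, and take $f_0\in\LC_\mu(X)$ with $d(f_0,g)<\varepsilon$. Choose a partition into cells $(V_k)_{k\in K}$ such that all the sets $V_k$ and $f_0(V_k)$ have diameter less than $\varepsilon$. Define a graph $\Gamma$ on $K$ by putting $k\to l$ when $d(f_0(x_k),x_l)<4\varepsilon$.

Every $\varepsilon$-chain of $g$ is a $2\varepsilon$-chain of $f_0$, and so the cells it visits form a walk in $\Gamma$. Since $g$ has $\varepsilon$-chains of all large lengths between any two points, $\Gamma$ is primitive.

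An aperiodic transformation has infinite order. By Lemmas \ref{coding} and \ref{alledges}, there is a $\Gamma$-sequence $(\xi_i)$ whose limit $\xi$ takes each value on a set of positive measure. Rescale $\mu$ on these sets to obtain an equivalent probability measure $\nu$ with $\nu\{\xi=k\}=\mu(V_k)$. Let $\varphi:(X,\nu)\to(X,\mu)$ be an isomorphism of measure spaces that carries $\{\xi=k\}$ onto $V_k$ for every $k$. Then $T'=\varphi T\varphi^{-1}$ is nonsingular for $\mu$ and isomorphic to $T$.

Let $L\geq 1$ be such that $\xi_i=\xi$ for $i\ge L$. Put $\psi_i(x)=x_{\xi_i(\varphi^{-1}x)}$ for $i<L$, and $\psi_i=\id$ for $i\ge L$. In both cases $\psi_i(x)$ lies in the cell with index $\xi_i(\varphi^{-1}x)$. Therefore
\[
d\bigl(f_0(\psi_{i+1}(x)),\psi_i(T'x)\bigr)<\varepsilon+4\varepsilon+\varepsilon
\]
for all $i$ and almost all $x$. Thus $f_0$ is a $6\varepsilon$-approximation of $T'$.

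Proposition \ref{limit} gives an exact Devaney chaotic map $f=\Phi T'\Phi^{-1}$ with $d(f,g)<25\varepsilon$. The map $\Phi\circ\varphi$ preserves the measure class of $\mu$ and conjugates $T$ to $f$. If $T$ preserves $\mu$, then $f$ preserves $(\Phi\circ\varphi)_*\mu$, which proves the last assertion.
\end{proof}

Theorem \ref{B} follows from Theorem \ref{density} and Proposition \ref{LCdense}.

\end{document}
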